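# Rigorous Bounds on Finite Size Scaling Functions: Bulk Values of the Ising Model from a Single Lattice Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive explicit two-sided bounds on the finite size scaling functions of the Ising model in any dimension. The scaling variable is $u=1-Z_a/Z_p$, where $Z_a$ and $Z_p$ are the partition functions of an $L^d$ lattice with one antiperiodic direction and with none. For $d=3$ we prove $1-9u\le\chi_L/\chi\le1$, together with bounds for the two-point function, the equation of state, the correlation length and the renormalized four-point coupling. The constants depend on neither $L$ nor the temperature, and no scaling hypothesis is used. Data at one lattice size thus enclose the bulk values in rigorous intervals, arbitrarily close to the critical point.

## I. INTRODUCTION

A simulation measures a quantity $A_L$ on a lattice of size $L$, whereas critical behavior is a property of the bulk value $A$. Finite size scaling (FSS) is the usual bridge between the two. Kim, de Souza and Landau [1], in an approach related to that of Caracciolo *et al.* [2], wrote $A_L=A\,\mathcal Q_A(x)$ with $x=\xi_L/L$. They fitted $\mathcal Q_A$ for the two and three dimensional Ising models and extracted bulk values of the susceptibility, the correlation length and the four-point coupling. No knowledge of the critical coupling is needed. The systematic error is uncontrolled, however: the largest lattice at one temperature is taken to be infinite, and the fitted function is assumed to hold at other temperatures.

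Analytic results have not supplied this error. Lüscher's finite volume formulas [3] are asymptotic and are derived to all orders of perturbation theory. The Simon–Lieb inequality [4] gives exponential convergence at a fixed temperature, but it involves a surface sum which, on the usual scaling picture, becomes small only for $L\gtrsim\xi\ln\xi$. Liu, Panis and Slade [5] proved $\chi_L\le\chi$, with a diagrammatic bound on the difference that is suited to $d>4$. Watanabe [6] extended the one-sided inequality to arbitrary graph covers and to the magnetization. Recent rigorous scaling relations for $d=3$ [7] concern the critical point and contain unspecified constants. We know of no published two-sided bound on $\mathcal Q_A$ with explicit constants that survives the scaling limit in three dimensions.

In this paper we prove such bounds, using in place of $x$ the ratio $Z_a/Z_p$ familiar from Hasenbusch's FSS studies [8]. Section II compares a lattice with one of twice the size. It starts from Watanabe's expansion for two-sheeted covers [6]. It also draws on two known ideas: twisted partition functions control correlations [9], and a ratio of partition functions can be improved by repeated doubling [10]. Section III derives the bounds on bulk values, and Section IV discusses their scope.

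## II. THEORY

### A. Definitions

We consider the nearest-neighbor Ising model with coupling $K>0$ in dimension $d\ge2$. The field is zero unless stated otherwise.

Let $\Gamma$ be a periodic lattice with all sides at least 3, volume $V$ and partition function $Z$. *Seam $i$* is the set of bonds that close the lattice in direction $i$. Reversing their couplings gives a partition function $Z^i$, and we put
$$u_i=1-Z^i/Z .$$
On the $L^d$ lattice we write $u=u(L)$.

In the Fortuin–Kasteleyn representation, $u$ is the probability that some cluster contains a cycle crossing seam 1 an odd number of times. It can therefore be measured with a cluster algorithm. At fixed $L$ it increases continuously from 0 to 1 with $K$.

Let $M$ be the total spin, and set
$$G_L(r)=\langle\sigma_0\sigma_r\rangle,\qquad \chi_L=\sum_rG_L(r),\qquad \kappa_L=\frac{3\langle M^2\rangle^2-\langle M^4\rangle}{L^d}=3U_LL^d\chi_L^2,$$
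where $U_L$ is the Binder cumulant. The magnetization per site in a field $h>0$ is $\mathcal M_L(h)$. Bulk quantities carry no subscript, and the renormalized coupling is $g^{(4)}=\kappa/(\chi^2\xi^d)$.

Two correlation lengths are in common use. The second moment length is, as in Ref. [1],
$$\xi_L^2=\frac1q\left(\frac{\chi_L}{\hat G_L(k)}-1\right),\qquad k=\frac{2\pi}{L}e_1,\qquad q=4\sin^2\frac{\pi}{L},$$
with bulk value $\xi^2=\sum_r r_1^2G(r)/2\chi$.

The exponential length is defined on a periodic bar $L^{d-1}\times\infty$ [11]. The symmetric transfer matrix $T$ of the bar is positive definite and commutes with spin reversal. Let $\lambda_0$ be its largest eigenvalue and $\lambda_1$ its largest eigenvalue in the odd sector. Then
$$1/\zeta_L=m_L=\ln(\lambda_0/\lambda_1),\qquad 1/\zeta=m=-\lim_{\ell\to\infty}\ell^{-1}\ln G(\ell e_1).$$

We use four known facts.

- **(F1)** For $h\ge0$, expectations of products of spins are nonnegative and nondecreasing in the couplings (Griffiths' inequalities).
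- **(F2)** At $h=0$, minus the connected four-point function is nonnegative [12] and nondecreasing in the couplings [13], on any finite graph.
- **(F3)** $\chi$ is finite exactly when $K<K_c$. In that case correlations on periodic lattices converge to their bulk values as all sides tend to infinity, and the two-point function decays exponentially, uniformly on large lattices. By the tree diagram bound, the susceptibility and the fourth cumulant per site converge too [4,14].
- **(F4)** For $K<K_c$, $\sum_{r:\,r_1=\ell}G(r)=\int\lambda^{|\ell|}d\mu(\lambda)$, where $\mu$ is a finite positive measure on $[0,e^{-m}]$ [15].

### B. Doubling one side

Let $\Gamma'$ be $\Gamma$ with side $i$ doubled. Primes will refer to $\Gamma'$. Put
$$P=P_i(\Gamma)=Z'/Z^2 .$$

We view $\Gamma'$ as two copies of $\Gamma$, with spins $\sigma$ and $\tilde\sigma$, whose bonds across seam $i$ have been crossed. Introduce
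$$s_r=\tfrac12(\sigma_r+\tilde\sigma_r),\qquad t_r=\tfrac12(\sigma_r-\tilde\sigma_r).$$
At each site one of these vanishes and the other is $\pm1$. The two bonds over $\langle rr'\rangle$ have weight
$$\exp\left[2K(s_rs_{r'}\pm t_rt_{r'})\right].\tag{1}$$
For two independent copies the sign is always plus. For $\Gamma'$ it is minus on seam $i$.

For a set $B$ of sites of $\Gamma$, let $Z'_B$ and $\langle\cdot\rangle_B$ refer to the Ising model on $\Gamma'$ with both copies of $B$ deleted. We set $s=0$ on $B$. The following is Watanabe's expansion [6], which we derive in the form needed below.

**Lemma 1.** *There are probabilities $p_B$, with $p_\emptyset=P$, such that for every function $F$ of the variables $s$,*
$$\langle F\rangle_{\Gamma\times\Gamma}=\sum_Bp_B\langle F\rangle_B .\tag{2}$$

*Proof.* Expand each factor (1) in powers of $K$, and let $n_b$ be the power on bond $b$. A *cluster* is a connected component of the graph of bonds with $n_b>0$, isolated sites included. The *degree* of a site is the sum of the adjacent $n_b$. The *flux* of a cluster is the sum of its $n_b$ over seam $i$.

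A bond with $n_b>0$ contributes zero unless $s\ne0$ at both ends or $t\neq0$ at both ends. So each cluster is of type $s$ or of type $t$. Since $F$ does not depend on the signs of $t$, we may sum over them. A cluster $C$ of type $t$ gives $2^{|C|}$ if all its degrees are even, and zero otherwise. On $\Gamma'$ it has the extra factor $(-1)^{\rm flux}$. This is the only difference between the two expansions.

In the expansion for independent copies, write $1=-1+2$ for each type $t$ cluster of odd flux, and multiply out. Let $B$ be the union of the clusters for which the term 2 is chosen. At fixed $B$, the sum over everything outside $B$ is the expansion of $Z'_B\langle F\rangle_B$. Hence
$$Z^2\langle F\rangle_{\Gamma\times\Gamma}=\sum_Bc_BZ'_B\langle F\rangle_B,\qquad c_B=\sum_n2^{|B|+k(n)}\prod_b\frac{(2K)^{n_b}}{n_b!}.\tag{3}$$
The last sum runs over configurations $n$ on $B$ with all degrees even, in which each of the $k(n)$ clusters has odd flux. Thus $c_B\ge0$ and $c_\emptyset=1$. Put $p_B=c_BZ'_B/Z^2$. Taking $F=1$ shows that these sum to one. ∎

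Three inequalities relate $P$ to the scaling variable.

**Lemma 2.** *For $j\ne i$,*
$$P\ge1-u_i,\qquad Pu'_j\le2u_j,\qquad Pu'_i\le\tfrac12u_i^2 .\tag{4}$$

*Proof.* Put $W(n)=2^{V+k(n)}\prod_b(2K)^{n_b}/n_b!$. When $F=1$, the two types of a cluster of odd flux cancel on $\Gamma'$. So $Z'$ is the sum of $W(n)$ over all $n$ with even degrees whose clusters all have even flux.

Now expand $ZZ^i$ in the variables $\sigma$ and $\tau=\sigma\tilde\sigma$. The bond weight is $\exp[K\sigma_r\sigma_{r'}(1+\eta_b\tau_r\tau_{r'})]$, where $\eta_b=-1$ on seam $i$ and $\eta_b=1$ elsewhere. The result is the sum of $W(n)$ over those $n$ with even degrees for which $\tau_r\tau_{r'}=\eta_b$ can be solved on all occupied bonds. For such $n$, each cluster satisfies
$$\prod_b\eta_b^{n_b}=\prod_r\tau_r^{\deg r}=1,$$
so its flux is even. Hence $ZZ^i\le Z'$, which is the first inequality.

For the second, twist both copies in direction $j$. Every term acquires the sign $(-1)^{\sum n_b}$, with the sum taken over seam $j$. The derivation of (3) then gives
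$$(Z^j)^2=\sum_Bc_B^j\,Z'^{\,j}_B,$$
where $c^j_\emptyset=1$ and $|c_B^j|\le c_B$. The twisted partition functions obey $0<Z'^{\,j}_B\le Z'_B$, by the high temperature expansion. Subtract this identity from $Z^2=\sum_Bc_BZ'_B$. Every term of the difference is nonnegative, and keeping only $B=\emptyset$ gives
$$Z'-Z'^{\,j}\le Z^2-(Z^j)^2\le2u_jZ^2 .$$

For the third, let $T$ be the transfer matrix in direction $i$, let $N$ be the length of that side, and let ${\rm Tr}_-$ denote the trace over the odd sector. Then $u_i=2\,{\rm Tr}_-T^N/Z$ and $Pu_i'=2\,{\rm Tr}_-T^{2N}/Z^2$. Positivity of $T$ gives ${\rm Tr}_-T^{2N}\le({\rm Tr}_-T^N)^2$. ∎

### C. Doubling the whole lattice

Starting from $L^d$, double the sides one after another. Call the successive ratios $P^{(0)},\dots,P^{(d-1)}$. By cubic symmetry they do not depend on the order of the sides. Put
$$\pi_0=1,\qquad\pi_k=P^{(0)}\cdots P^{(k-1)},\qquad\Pi(L)=\pi_d,$$
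and
$$\epsilon(L)=c_d\,u(L),\qquad c_d=5\cdot2^{d-2}-1 .\tag{5}$$
In particular $c_2=4$ and $c_3=9$.

**Lemma 3.** *If $\epsilon=\epsilon(L)<1$, then*
$$\epsilon(2^nL)\le\epsilon^{2^n},\qquad\prod_{n\ge0}\Pi(2^nL)\ge1-\epsilon .\tag{6}$$

*Proof.* By the second inequality of (4), after $k$ steps any direction $j$ not yet doubled has $\pi_ku_j\le2^ku$. The first inequality then gives
$$\pi_k-\pi_{k+1}=\pi_k\,(1-P^{(k)})\le2^ku .\tag{7}$$
For the direction doubled first, use the third inequality once and the second $d-1$ times. With $a=2^d-1$ and $b=2^{d-2}$, so that $a+b=c_d$, we obtain
$$\Pi(L)\ge1-au,\qquad\Pi(L)\,u(2L)\le bu^2 .\tag{8}$$

Since $u<1/c_d$, we have $1-au>b/c_d$. Therefore $\epsilon(2L)\le\epsilon^2$. Moreover,
$$\Pi(L)\,[1-\epsilon(2L)]\ge1-au-bu\epsilon\ge1-\epsilon .$$
Iterating these two inequalities proves (6). ∎

## III. RESULTS

Let $\bar G(r)=\sum_{v\in\mathbb Z^d}G(r+Lv)$ be the bulk two-point function folded onto the finite lattice.

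**Theorem.** *Let $d\ge2$, $L\ge3$ and $\epsilon=c_du<1$. Then $K<K_c$, and the following hold.*

*(a) For every site $r$ and every $h>0$, each of the ratios*
$$\frac{G_L(r)}{\bar G(r)},\qquad\frac{\chi_L}{\chi},\qquad\frac{\mathcal M_L(h)}{\mathcal M(h)}\tag{9}$$
*lies in $[1-\epsilon,\,1]$.*

*(b) The exponential lengths satisfy $L/\zeta_L\ge\ln(1/u)$, $L/\zeta\ge\ln(1/\epsilon)$ and*
$$0\le\frac L{\zeta_L}-\frac L\zeta\le2\ln\frac1{1-\epsilon}.\tag{10}$$

*(c) The second moment lengths satisfy*
$$\frac{1-\epsilon}{1+\epsilon q\xi_L^2}\le\frac{\xi^2}{\xi_L^2}\le\frac{1+q\zeta^2}{(1-\epsilon)(1+q\xi_L^2)}.\tag{11}$$

*(d) With $S=\sum_{n\ge0}2^{dn}\epsilon^{2^n-1}=1+O(\epsilon)$,*
$$3U_L(1-\epsilon)^2\le g^{(4)}\left(\frac\xi L\right)^d\le\frac{3U_L+2(4^d-1)Su}{1-\epsilon}.\tag{12}$$

The upper bounds in (a) are known [5,6]. The contribution here is the opposite bounds, together with (10)–(12). The bulk length $\zeta$ in (11) is bounded by (b), so every bulk quantity is enclosed in terms of data at size $L$.

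### A. Susceptibility and equation of state

We first show that $K<K_c$. On the $L^d$ lattice,
$$\lambda_0^L\ge\frac{{\rm Tr}\,T^{2L}}{{\rm Tr}\,T^L}=P^{(0)}Z,\qquad\lambda_1^L\le{\rm Tr}_-T^L=\tfrac12uZ .$$
Hence
$$e^{-Lm_L}\le\frac{u}{2(1-u)}\le u .\tag{13}$$
Applied at size $2^nL$ and combined with (6), this gives $Lm_{2^nL}\ge\ln(1/\epsilon)$.

On a bar of width $2^nL$, the two-point function is at most $\exp(-m_{2^nL}|r_1|)$. Every box with free boundaries is contained in all sufficiently wide bars. By (F1) and cubic symmetry,
$$G(r)\le e^{-\bar m|r|_\infty},\qquad\bar m=\limsup_{n\to\infty}m_{2^nL}\ge\frac1L\ln\frac1\epsilon .\tag{14}$$
Thus $\chi<\infty$, $K<K_c$ and $m\ge\bar m$. This also proves the first two statements of (b).

Now let $F$ be a polynomial in the variables $s$ with nonnegative coefficients. By (F1), $0\le\langle F\rangle_B\le\langle F\rangle_{\Gamma'}$. Equation (2) therefore gives
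$$P\langle F\rangle_{\Gamma'}\le\langle F\rangle_{\Gamma\times\Gamma}\le\langle F\rangle_{\Gamma'} .\tag{15}$$

This remains true in a field $h>0$, with the zero-field value of $P$. To see this, let $Y=2\sum_rs_r$ be the total spin, and apply (2) to $Fe^{hY}$ and to $e^{hY}$. The weights become proportional to $p_B\langle e^{hY}\rangle_B$. By (F1) the second factor is largest for $B=\emptyset$, so the normalized weight of $B=\emptyset$ is at least $P$.

The choices $F=2s_0s_r$ at zero field and $F=s_0$ in a field give
$$P\le\frac{G_\Gamma(r)}{G_{\Gamma'}(r)+G_{\Gamma'}(r+Ne_i)}\le1,\qquad P\le\frac{\mathcal M_\Gamma(h)}{\mathcal M_{\Gamma'}(h)}\le1,\tag{16}$$
where $N$ is the length of the side being doubled.

So each doubling multiplies the two-point function, folded modulo $L$, by a factor between 1 and $1/P$. The same holds for the magnetization. By (F3) the limits are $\bar G(r)$ and $\mathcal M(h)$. By (6) the product of all the $P$ is at least $1-\epsilon$. This proves (a), the bound for $\chi$ following by summation over $r$.

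### B. Correlation length

Take the transfer matrix along direction 1 and double a side $j\ne1$. For any length $N\geq3$ in direction 1, the second inequality of (4) reads
$${\rm Tr}_-T'^N\le2\,{\rm Tr}_-T^N\;{\rm Tr}\,T^N .$$
Letting $N\to\infty$ gives $\lambda_1'\le\lambda_0\lambda_1$. The gaps $m_\Gamma$ and $m_{\Gamma'}$ of the two transfer matrices therefore obey
$$m_\Gamma-m_{\Gamma'}\le\ln(\lambda_0^2/\lambda_0').\tag{17}$$
In words, the shift of the mass is bounded by the shift of the vacuum energy.

The right side can be estimated on a lattice of length $N=L$. There $\lambda_0^L\le Z$ and $\lambda_0'^{\,L}\ge P_1(\Gamma')Z'$, so
$$L(m_\Gamma-m_{\Gamma'})\le-\ln\left[P_j(\Gamma)\,P_1(\Gamma')\right].$$
Double the sides $2,\dots,d$ in turn. By cubic symmetry the bracket takes the values $P^{(k)}P^{(k+1)}$ for $k=0,\dots,d-2$. Each ratio is at most one and occurs at most twice, so
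$$L(m_L-m_{2L})\le-2\ln\Pi(L).$$
Summing over scales and using (6),
$$L(m_L-m_{2^nL})\le-2\sum_{l=0}^{n-1}2^{-l}\ln\Pi(2^lL)\le-2\ln(1-\epsilon).$$
Since $m\ge\bar m$, this proves the upper bound in (10).

For the lower bound, note that the upper inequalities in (16) hold on any periodic lattice. Iterate them starting from $N\times L^{d-1}$, and then let $N\to\infty$. The two-point function of the bar, summed over a cross section at distance $\ell$, is then at most the corresponding bulk sum. By (F4) that sum is $O(e^{-m\ell})$.

On the other hand, in the basis of products of spins, $T$ has strictly positive entries within each parity sector. Its leading even and odd eigenvectors therefore have positive components, and the total spin of a cross section has a nonzero matrix element between them. So the sum on the bar is at least a positive constant times $e^{-m_L\ell}$. Hence $m_L\ge m$, and (b) is proved.

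For the second moment length put
$$\rho=1-\frac{\hat G(k)}{\chi},\qquad\rho_L=1-\frac{\hat G_L(k)}{\chi_L}=\frac{q\xi_L^2}{1+q\xi_L^2}.$$
These are the averages of the nonnegative function $1-\cos k\cdot r$ with weights $\bar G$ and $G_L$. The pointwise bound in (a) gives
$$(1-\epsilon)\rho_L\le\rho\le\rho_L/(1-\epsilon).\tag{18}$$

In (F4), set $y=\lambda/(1-\lambda)^2$ and $d\nu=\chi^{-1}\frac{1+\lambda}{1-\lambda}d\mu$. Then $\nu$ is a probability measure, $y\le\zeta^2$ on its support, and
$$\xi^2=\int y\,d\nu,\qquad\rho=\int\frac{qy}{1+qy}\,d\nu .$$
In particular $\xi\le\zeta$. The bound on $y$ and Jensen's inequality give
$$\frac{q\xi^2}{1+q\zeta^2}\le\rho\le\frac{q\xi^2}{1+q\xi^2}.$$
Combining this with (18) and solving for $\xi^2$ proves (c).

The width of the interval (11) reflects the difference between $\xi_L$ and $\zeta$ as well as $\epsilon$. This is to be expected, since this definition of $\xi_L$ has finite size corrections that decay as a power of $L$ [16].

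### C. Four-point coupling

Return to a single doubling, and put
$$v_B=\langle Y^2\rangle_B,\qquad k_B=3v_B^2-\langle Y^4\rangle_B .$$
Cumulants add for independent copies, so (2) gives the identity
$$2V\kappa_\Gamma=\sum_Bp_Bk_B-3\,{\rm Var}_p(v).\tag{19}$$

By (F2), $0\le k_B\le k_\emptyset=2V\kappa_{\Gamma'}$. By (F1), $0\le v_B\le v_\emptyset=2V\chi_{\Gamma'}$, and $\chi_{\Gamma'}\le\chi$ by (16). Therefore
$${\rm Var}_p(v)\le\sum_Bp_B(v_\emptyset-v_B)^2\le(1-P)(2V\chi)^2 .$$
Equation (19) now yields
$$\kappa_\Gamma\le\kappa_{\Gamma'},\qquad P\kappa_{\Gamma'}\le\kappa_\Gamma+6V(1-P)\chi^2 .\tag{20}$$

The first inequality and (F3) give $\kappa_L\le\kappa$. Dividing by $L^d\chi^2$ and using (a) proves the lower bound in (12).

For the upper bound, multiply the second inequality by the product of all preceding ratios $P$, so that the sum over doublings telescopes. At step $k$ of the passage from $2^nL$ to $2^{n+1}L$ we have $V=2^{dn+k}L^d$. By (7), the preceding product times $1-P$ is at most $2^ku(2^nL)$. By (6), $u(2^nL)\le u\epsilon^{2^n-1}$. Thus
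$$(1-\epsilon)\kappa\le\kappa_L+6L^d\chi^2\sum_{k=0}^{d-1}4^k\sum_{n\ge0}2^{dn}u\,\epsilon^{2^n-1}.$$
Dividing by $L^d\chi^2$ and using $\chi_L\le\chi$ completes the proof of the theorem. ∎

### D. The 2D Ising model

The theorem applies for $u<1/4$, and the exact transfer matrix spectrum [17] shows how much it loses. In the scaling limit at fixed $w=L/\zeta$,
$$\frac L{\zeta_L}-\frac L\zeta=\int_{-\infty}^{\infty}\frac{dp}{2\pi}\,\ln\coth\left(\tfrac12\sqrt{p^2+w^2}\right).$$
For large $w$, both this expression and $u$ behave as $\sqrt{2w/\pi}\,e^{-w}$. The bound (10) is $8u+O(u^2)$. It therefore has the correct exponential rate and the correct power of $w$, and loses only a constant factor.

### E. The 3D Ising model

The theorem applies for $u<1/9$ and gives
$$1-9u\le\chi_L/\chi\le1 .$$
For example, suppose $u=0.01$, at any $L$. Then $\chi_L/\chi\ge0.91$ and $\zeta_L/\zeta\ge0.959$. If the coupling is normalized with the exponential length, its bulk value is at least $0.73$ times the finite lattice value $3U_L(L/\zeta_L)^3$. The upper bound in (12) is weaker, and is tight only when $42u\ll U_L$.

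The first power of $u$ in (9) cannot be raised. For $K\to0$ at fixed $L$, the high temperature expansion gives $u\simeq2L^2K^L$ and $1-\chi_L/\chi\simeq6K^L$.

The hypothesis does reach into the scaling regime. Fix $0<u_0<1/9$, and define $K_L$ by $u=u_0$. The theorem gives $K_L<K_c$. For any fixed $K<K_c$, a winding cluster must join two sites at distance $\lfloor L/2\rfloor$, so (F3) gives $u\to0$ as $L\to\infty$. Since $u$ increases with $K$, it follows that $K_L\to K_c$. Along this sequence all the bounds hold with the same $\epsilon=9u_0$.

In particular, (b), (d) and $\xi\le\zeta$ give
$$g^{(4)}(K_L)\ge3U_L\,(1-9u_0)^2\,\ln^3\frac1{9u_0}.\tag{21}$$
A positive lower bound on the Binder cumulant at fixed $u_0$ thus implies bulk hyperscaling along $K_L$, with no extrapolation to infinite volume at each temperature.

## IV. DISCUSSION AND CONCLUSION

We have bounded the ratios $A_L/A$ studied in Ref. [1] by explicit functions of finite lattice observables. As in that work, neither $K_c$ nor a critical exponent is needed. In addition, there is no fitted function and no reference lattice assumed to be infinite. The inequalities hold at each $L\ge3$, so corrections to FSS cannot invalidate them. They bound the systematic error, and the statistical errors of the inputs must be propagated separately.

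The proof also constrains the step scaling functions of Ref. [2]. For $d=3$ and $u<1/9$,
$$1\le\frac{\chi_{2L}}{\chi_L}\le\frac1{1-7u},\qquad u(2L)\le\frac{2u^2}{1-7u}.$$
Each doubling of the lattice thus at least squares the guaranteed relative error of the susceptibility.

The results have three limitations. We have not proved that the ratios converge to limiting functions as $L\to\infty$ in three dimensions, only that every limit point obeys the bounds. By (13), the condition $u<1/9$ requires $L>2.7\,\zeta_L$, so extrapolation from smaller lattices still rests on the FSS hypothesis. Finally, $u$ has to be measured, since we have not bounded it in terms of $\xi_L/L$.
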